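# A glass transition with bounded susceptibility in a three dimensional p-spin model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Franz and Parisi argued that quenched disorder makes the spin glass susceptibility of a short range $p$-spin model diverge at the glass transition, with $\nu=2/D$. We prove that this fails for their Hamiltonian with diluted couplings, in every dimension $D\ge3$, when $p$ and the number of spins per site are large but fixed. The ground state freezes at a critical density of couplings. The susceptibility is bounded up to and including that density, and infinite beyond it. The mosaic length diverges with exponent $1$, while $2/D$ governs the finite size rounding.

## 1. Introduction

In mean field $p$-spin models the glass transition is an entropy crisis. The overlap jumps, and the spin glass susceptibility gives no warning. The mosaic picture [2,3] carries this mechanism over to finite dimension, where it predicts the divergence of a point-to-set length.

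Franz and Parisi [1] put the model on a lattice, with $N$ spins per site. Their simulations for $D=3$, $p=4$, $N=3$ indicated a divergent two-point length and susceptibility. They proposed a general explanation: disorder shifts the critical point of a region of size $R$ by an amount $R^{-D/2}$, so that in any short range disordered model correlated regions grow with exponent $\nu=2/D$.

Later work has been divided. Several studies find that the mean field transition is lost in low dimension [4–6], most recently in simulations of a one dimensional proxy for $D=3$ [6]. An effective random field theory allows it to survive when the disorder is weak [7]. Controlled results concern the limit of infinite range [8,9].

The same holds for the diluted $p$-spin model, or XORSAT, in which the density of couplings plays the role of inverse temperature [10,11]. Its spatial versions have been studied mainly on chains [12,13], and local frustration removes the satisfiability threshold itself [12,14]. We know of no published result that controls the susceptibility up to the transition at fixed interaction range.

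In this paper we obtain such a result for the diluted version of the model of [1]. It is a counterexample to the general scenario proposed there. Our transition takes place at zero temperature, and we need $p$ and $N$ large. We do not settle the thermal transition of the undiluted model, and we do not contradict the data of [1].

## 2. A diluted finite dimensional p-spin model

We place $N$ Ising spins on each site of the cubic lattice and fix an even $p$. Each link independently receives a Poisson number of terms, with mean $\alpha N$. A term consists of a uniformly chosen group $g$ of $p$ of the $2N$ spins on the link, and a standard Gaussian coupling:

$$H=-\sum_{\langle x,y\rangle}\ \sum_{g\in(x,y)}J_g\prod_{\mu\in g}S_\mu .$$

This is the Hamiltonian of [1] with independent symmetric couplings, most of which vanish. We study three questions.

- **Two-point correlations.** With free boundary conditions, let $G(x)=N^{-2}\sum_{a,b}\mathbb E\langle S_0^aS_x^b\rangle^2$ and $\chi_{SG}=\sum_xG(x)$.
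- **The jump of the order parameter.** The link overlap is $\mathbb E\langle\prod_{\mu\in g}S_\mu\rangle^2$ at $T=0$, averaged over all groups of a link. We write $Q(\alpha)$ for it in infinite volume, and $Q_L(\alpha)$ on the torus of side $L$.
- **The mosaic length.** Fix the spins outside a cube of side $r$, and let $Q_r^{\rm fix}$ be the mean link overlap on the links touching the cube. Let $\xi_{\rm mos}$ be the least $r$ with $Q_r^{\rm fix}\le1/2$.

Throughout, $c$ and $C$ are positive constants that depend only on $D$.

**Theorem.** *Let $D\ge3$, let $p\ge p_0(D)$ be even, and let $N\ge N_0(D,p)$. There is $\alpha_c$, with $|D\alpha_c-1|\le C/\sqrt p$, such that the following hold.*

**(a)** *If $\alpha\le\alpha_c$, then in every box, at every $T\ge0$ and for $x\neq0$,*
$$G(x)\le \exp(-|x|^{1/6}).$$
*In particular $\chi_{SG}\le C$. The same holds whenever $\alpha\,\mathbb E(1-e^{-2|J|/T})\le\alpha_c$.*

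**(b)** *If $\alpha>\alpha_c$ and $T=0$, then in infinite volume $G(x)\ge1-C/\sqrt p$ for all $x$, so $\chi_{SG}=\infty$. At $\alpha_c$, $Q$ jumps from at most $1/\sqrt p$ to at least $1-7/\sqrt p$.*

**(c)** *For $\alpha<\alpha_c$ we have $c/(\alpha_c-\alpha)\le\xi_{\rm mos}\le C/(\alpha_c-\alpha)$.*

**(d)** *For $L$ a power of two, $Q_L$ rises from $1/\sqrt p$ to $1-7/\sqrt p$ over an interval that converges to $\alpha_c$. Its length lies between $c(NL^D)^{-1/2}$ and $Cp^{3/4}(NL^D)^{-1/2}$.*

The problem is one of linear algebra over $\mathbb F_2$. Let $A$ be the matrix with one row for each term and one column for each spin. Call $\mathcal K=\ker A$ the space of *flips* and $\mathcal C=\ker A^T$ the space of *cycles*. Flips preserve $H$, and the all-ones vector $\mathbf 1$ is a flip.

Almost surely the ground state is unique up to flips. Hence at $T=0$ the square of a spin correlation is $1$ if the corresponding vector lies in the row space of $A$, and $0$ otherwise. We say that spins $i,j$ are *tied* if $e_i+e_j$ lies in the row space.

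At $T=0$, $G$ is therefore a probability of being tied. It increases with $\alpha$ and with the box, so its infinite volume limit exists. On a torus with $n$ sites,
$$\frac{d}{d\alpha}\mathbb E\,{\rm rank}\,A=DNn\,(1-Q_L).\tag{1}$$
Thus part (b) also says that the ground state entropy has a kink at $\alpha_c$.

## 3. Why the disorder does not change the transition

The argument of [1] neglects the cost of the boundary of a frozen region. If this cost is of order $R^{D-1}$, it beats the fluctuation $R^{D/2}$ for $D\ge3$, as in the Imry–Wortis criterion [15].

To make this rigorous we follow the Peierls scheme of Ding and Zhuang [16], with the coarse graining of Fisher, Fröhlich and Spencer [17]. That scheme and its extension [18] cancel the volume terms by a symmetry between the phases. Here there is no such symmetry, and we use submodularity instead.

Set $\varepsilon=1/(100D)$ and choose a small $\delta$ with $3\delta\log(2e/3\delta)\le\varepsilon$. Then take $p$ large, and finally $N$ large. Unless stated otherwise, $\alpha\in I=[1/(2D),2/D]$ and we work on the torus $\Lambda$ of side $L=2^\ell$, with $n=L^D$ sites.

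### 3.1 The surface tension

For a set $U$ of sites, let $E(U)$ be its internal links and $\partial U$ its boundary links. Let $\rho(F)$ be the number of rows on a set $F$ of links. We attach each link, with its rows, to its lower endpoint. We write $\mathcal X|_U$ for the projection of a space on the coordinates attached to $U$, and $\mathcal K_U$ for the flips supported in $U$.

Let $d(U)$ and $z(U)$ be the dimensions of the flip and cycle spaces of the subsystem $(U,E(U))$. Then
$$d(U)-z(U)=N|U|-\rho(E(U)),\qquad z(U^c)\le\dim\mathcal C-\dim\mathcal C|_U .\tag{2}$$
The cost of an interface along $\partial U$ will turn out to be
$$\tau(U)=\dim\mathcal C|_U-\dim\mathcal K_U+N|U|-\rho(E(U)).$$
Since $\dim\mathcal C|_U\ge z(U)$ and $\dim\mathcal K_U\le d(U)$, we always have $\tau(U)\ge0$.

We call $U$ *anchored at $y$* if $y$ and the endpoints of $\partial U$ lie in a connected set of at most $N|\partial U|$ sites.

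**Lemma 1.** *Fix $y$ and $m\ge1$. Outside an event of probability $\exp(-cNm^{1/6})$, every $U$ anchored at $y$ with $|\partial U|=m$ satisfies $\tau(U)\ge Nm/(5D)$ and $\rho(\partial U)\le Nm$.*

*Proof.* Let $\mathcal X$ be $\mathcal K$, $\mathcal C$, or the space $\mathcal F$ of all sets of rows. Put $\bar x=\mathbb E\dim\mathcal X/n$. We shall show that, outside such an event, all the sets $R$ in question satisfy
$$\dim\mathcal X|_R\ge\bar x|R|+\iota(R)(\dim\mathcal X-\bar xn)-\varepsilon Nm,\tag{3}$$
where $\iota(R)\in\{0,1\}$ and $\iota(R)+\iota(R^c)=1$.

This suffices. Let $\partial^+U$ consist of the $m/2$ boundary links attached to $U$. Then
$$\tau(U)=\dim\mathcal C|_U+\dim\mathcal K|_{U^c}+\dim\mathcal F|_{U^c}-\dim\mathcal K-\dim\mathcal F+N|U|+\rho(\partial^+U).$$
Insert (3), and use $\dim\mathcal K+\dim\mathcal F-\dim\mathcal C=Nn$ together with its average. For either value of $\iota(U)$ the volume terms cancel, leaving $\tau(U)\ge\rho(\partial^+U)-3\varepsilon Nm$.

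By the case $j=0$ of Step 2 below, there are at most $e^{Cm\log N}$ sets $U$. Poisson tail bounds therefore give $\rho(\partial^+U)\ge(\alpha/2-\varepsilon)Nm$ and $\rho(\partial U)\le Nm$ for all of them, and the lemma follows.

*Step 1: separation of scales.* Pick a uniform origin $o\in\Lambda$. For $0\le k\le\ell$, let $W_k$ be the set of sites $x$ such that some coordinate of $x-o$ is divisible by $2^k$. Put $W_{\ell+1}=\emptyset$. Let $\mathcal X^k$ consist of the elements of $\mathcal X$ that vanish on $W_k$, and define
$$\Phi_k(R)=\mathbb E_o\dim\mathcal X^{k+1}|_{R\cap W_k}.$$
Restriction to $W_k$ annihilates $\mathcal X^k$. Hence
$$\dim\mathcal X^{k+1}|_R-\dim\mathcal X^k|_R\ge\dim\mathcal X^{k+1}|_{R\cap W_k}.$$
Summing over $k$ gives $\dim\mathcal X|_R\ge\sum_k\Phi_k(R)$, with equality for $R=\Lambda$.

The set function $\mathbb E\Phi_k$ is increasing, submodular, translation invariant and zero on $\emptyset$. Shearer's inequality [19] says that such a function, summed over sets covering each site $t$ times, is at least $t$ times its value on $\Lambda$. Applied to the translates of $R$, it gives
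$$\sum_k\mathbb E\Phi_k(R)\ge\bar x|R|.\tag{4}$$

We need two further properties.

- The quantity $|\Phi_k(R)-\Phi_k(R')|$ is at most $D2^{-k}$ times the number of coordinates attached to $R\triangle R'$. Indeed, a site lies in $W_k$ with probability at most $D2^{-k}$.
- Adding a row changes $\Phi_k(R)-\Phi_k(R')$ by at most $2$, and not at all if the row is farther than $2^{k+2}$ from $R\triangle R'$. Indeed, each equation defining $\mathcal X$ involves only one unit cube, so $\mathcal X^{k+1}$ is a direct sum over the cells cut out by $W_{k+1}$.

*Step 2: coarse graining* [17]. Let $R_j$ be the union of the dyadic cubes of side $2^j$ in which $R$ has the majority, ties being decided by the lowest corner. Then $R_0=R$, and $R_\ell$ is $\emptyset$ or $\Lambda$. We set $\iota(R)=1$ in the second case.

A box of side comparable to $2^j$, in which both $R$ and $R^c$ have density at least $c$, contains at least $c2^{j(D-1)}$ links of $\partial R$. Thus $R_j$ has at most
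$$f_j=Cm2^{-j(D-1)}$$
boundary faces, and $R_j\triangle R_{j+1}$ consists of at most $f_j$ cubes. It follows that $|R\triangle R_j|\le C2^jm$, and that $R_j=R_{j+1}$ when $f_j<1$.

If $f_j\ge1$, cover the anchoring set by a connected family of at most $Cf_j$ dyadic cubes of side about $\min(L,N2^{j(D-1)})$. This can be done in at most $e^{Cf_j}$ ways. The faces and cubes above lie within distance $C2^j$ of this family. So the pair $(R_j,R_{j+1})$ takes at most $\exp[Cf_j(j+\log N)]$ values.

*Step 3: fluctuations.* Put $\tilde\Phi_k=\Phi_k-\mathbb E\Phi_k$ and $j_k=\max(0,\lfloor7k/8\rfloor-k_0)$.

Outside an event of probability $e^{-Nm}$, each $R\triangle R_j$ carries at most $CN2^jm$ coordinates. Then, for a large constant $k_0$,
$$\sum_k|\tilde\Phi_k(R)-\tilde\Phi_k(R_{j_k})|\le CNm\,2^{-k_0}\sum_k2^{-k/8}\le\varepsilon Nm/2 .$$

Now let $j\ge j_k$ with $f_j\ge1$, and put $M=\max(j,k)\le8j/7+C$. The difference $\tilde\Phi_k(R_j)-\tilde\Phi_k(R_{j+1})$ depends on a Poisson family of rows with mean size at most $\mu=CNf_j2^{DM}$, and each row changes it by at most $2$. Such a function deviates from its mean by more than $t\le\mu$ with probability at most $2e^{-ct^2/\mu}$ [20].

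Take $t=c_0Nm2^{-M/10}$, with $c_0$ so small that the sum of these values over $j,k$ is at most $\varepsilon Nm/2$. Then
$$t^2/\mu\ \ge\ cNf_j\,2^{j(30D-78)/35}\ \ge\ cNf_j\,2^{j(D-1)/6}.$$
The last step is where we use $D\ge3$.

For large $N$ this dominates the entropy found in Step 2, and it is at least $cNm^{1/6}$. There are at most $C\log^2(2m)$ relevant pairs $(j,k)$. A union bound gives
$$\sum_k\tilde\Phi_k(R)\ge\sum_k\tilde\Phi_k(R_\ell)-\varepsilon Nm .$$
Together with (4), this is (3). ∎

### 3.2 Contours

Given a set $\mathcal T$ of sites, split $\partial\mathcal T$ into components, two links being adjacent if they share a plaquette. A component with fewer than $L/8$ links is a *small contour*, and it bounds a well defined interior. The other components, if any, together form the *wrapping contour*. We use the following standard facts.

- Each contour is $\partial U$ for a set $U$ that coincides with $\mathcal T$ at both ends of each of its links.
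- At most $e^{Cm}$ contours with $m$ links wrap or enclose a given site $y$, and they are anchored at $y$.
- Interiors are nested or disjoint.
- If there is no wrapping contour, the sites lying in no interior, called the *sea*, are all in $\mathcal T$ or all outside it. The outer ends of an outermost contour lie in the sea.

We consider two random sets.

Let $v$ be uniform in $\mathcal K$, and let $\mathcal T(v)$ be the set of sites where $v$ has at most $\delta N$ ones.

For $b=0$ or $b=e_i+e_j$, let $u$ be a uniform solution of $A^Tu=b$. Events involving $u$ include the requirement that a solution exists. A link is *used* if it carries a row of $u$. A used link is *dense* if it carries more than $\delta N$ such rows, and *thin* otherwise. Let $\mathcal T(u)$ be the set of endpoints of dense links.

**Lemma 2.** *For $\mathcal T=\mathcal T(v)$ or $\mathcal T(u)$, the probability that some contour with $m$ links wraps or encloses $y$ is at most $\exp(-cNm^{1/6})$.*

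**Lemma 3.** *Let $b=e_i+e_j$, with $i$ at site $0$ and $j$ at site $x\ne0$, and let $L$ be large. The probability that $\mathcal T(u)$ has no wrapping contour and does not contain the sea is at most $\frac12\exp(-|x|^{1/6})$.*

If the restriction $v_e$ to a link $e$ has $h$ ones, put $q=1-h/N$. Let $K(v_e)$ be the average of $(-1)^{a\cdot v}$ over the groups $a$ of the link. For $p$ independent picks of a spin, this average would be $q^p$. Comparing the two ways of sampling gives
$$|K(v_e)-q^p|\le p^2/N .$$
Moreover, the law of a group is at most $1+p^2/N$ times the law of the sum of $p$ independent picks.

*Proof of Lemma 2 for $v$.* Fix $U$ with $|\partial U|=m$, and put $S=U^c$. We bound the probability that the ends of $\partial U$ lie in $\mathcal T(v)$ on the side of $U$, and outside $\mathcal T(v)$ on the side of $S$.

There are at most $e^{\varepsilon Nm}$ choices for the values of $v$ at the ends in $U$. There are $2^{d(S)}$ choices on $S$ that satisfy the rows of $E(S)$. For each admissible choice, $|q|\le1-\delta$ on every link of $\partial U$. So each row there is satisfied, independently, with probability $(1+K)/2\le2^{-(1-\varepsilon)}$.

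Since $v|_S$ is uniform in $\mathcal K|_S$, the probability at fixed disorder is at most
$$Z\,2^{\,d(S)-(1-\varepsilon)\rho(\partial U)-\dim\mathcal K|_S},\qquad \mathbb EZ\le e^{\varepsilon Nm},\tag{5}$$
where $Z$ is the normalized number of surviving choices. By (2),
$$d(S)-\rho(\partial U)-\dim\mathcal K|_S\le-\tau(U).$$
Apply Lemma 1 and sum over the contours. ∎

*Proof of Lemma 2 for $u$.* We prove a more general estimate, which also serves for Lemma 3. For $\Theta\subset E(U^c)$, let $\mathcal E(U,\Theta)$ be the event that:

- every end of $\partial U$ in $U$ lies on a dense link of $E(U)$;
- no link of $\partial U$ is dense;
- the links of $\Theta$ are thin, and every used link touching them belongs to $\Theta\cup\partial U$.

We claim that its probability at fixed disorder is at most
$$Z\,2^{-\tau(U)},\qquad \mathbb EZ\le e^{3\varepsilon N|\partial U|}\,(3Dp/N)^{|\Theta|}.\tag{6}$$
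With $\Theta=\emptyset$, this and Lemma 1 prove Lemma 2.

Let $X$ count the assignments of $u$ on $E(U)\cup\partial U\cup\Theta$ that have the required types of links, and that satisfy the equations at $U$ and at the endpoints of $\Theta$. Each has at most $2^{z(U^c)}$ extensions. By (2), the probability is at most $X2^{-\dim\mathcal C|_U}=Z2^{-\tau(U)}$, where
$$Z=X\,2^{N|U|-\rho(E(U))-\dim\mathcal K_U}.$$
We bound $\mathbb EZ$ in three stages.

*The links of $E(U)$.* Choose a set $F\subset E(U)$ of at most $|\partial U|$ dense links covering the ends of $\partial U$ in $U$. There are at most $(2D)^{|\partial U|}$ choices. Let $V$ be the set of endpoints of $F$. Condition on everything except the groups of the rows on $F$, and fix $u$ on $\partial U\cup\Theta$.

By Fourier inversion, the sum of $w>\delta N$ fresh rows of a link has density, relative to the uniform law on $\mathbb F_2^{2N}$, at most
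$$(1+p^2/N)^w\sum_{v_e}|q|^{pw}\le(1+p^2/N)^w\,2(1+e^{-p\delta})^{2N}\le(1+p^2/N)^we^{\varepsilon N}.$$

Let $\mathcal K'$ be the flip space of the subsystem $(U,E(U)\setminus F)$. A uniform vector supported on $V$ falls in a given coset of the row space of this subsystem with probability at most $2^{-\dim\mathcal K'|_V}$. When it does, $u$ has
$$2^{\rho(E(U)\setminus F)-N|U|+\dim\mathcal K'}$$
completions in $E(U)$.

The elements of $\mathcal K'$ that vanish on $V$ belong to $\mathcal K_U$, whatever the groups on $F$. So $\dim\mathcal K'-\dim\mathcal K'|_V\le\dim\mathcal K_U$. Summing over the at most $2^{\rho(F)}$ values of $u$ on $F$, we find that the normalized count has conditional mean at most
$$\prod_{e\in F}(1+p^2/N)^{\rho(e)}e^{\varepsilon N}.$$
Averaging over the numbers $\rho(e)$ leaves at most $e^{p^2+\varepsilon N}$ for each link of $F$.

*The links of $\partial U$.* The mean number of assignments on one such link is at most $\sum_{w\le\delta N}N^w/w!\le e^{\varepsilon N}$.

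*The links of $\Theta$.* Suppose that link $e$ carries $w_e$ rows of $u$. With independent picks, their total equals a prescribed vector with probability at most $\mathbb E\prod_e|q_e|^{pw_e}$, where the average is over uniform vectors on the endpoints of $\Theta$.

Each site lies on at most $2D$ links. So the generalized Hölder inequality [21] bounds this average by $\prod_e\|q^{pw_e}\|_{2D}$. Since $\mathbb Eq^{2j}\le(j/N)^j$, we have $\|q^{pw}\|_{2D}\le(Dpw/N)^{pw/2}$. As $\alpha(1+p^2/N)\le1$, each link of $\Theta$ contributes at most
$$\sum_{1\le w\le\delta N}\frac{N^w}{w!}\,\|q^{pw}\|_{2D}.$$

Put $w_0=\lfloor N/(e^2Dp)\rfloor$. For $w\le w_0$ the summand is at most
$$[eDp\,(Dpw/N)^{p/2-1}]^w\le(Dpw/N)^w,$$
and these terms add up to at most $2Dp/N$. The norm decreases with $w$, so the remaining terms add up to at most $e^{\varepsilon N-pw_0}\le Dp/N$. This proves (6). ∎

*Proof of Lemma 3.* Join two sites if they share a used link or lie in the same outermost interior. Let $V$ be the resulting component of $0$. No used link leaves $V$ and all rows have even weight, so $x\in V$.

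Let $U$ be the part of $V$ covered by interiors, and let $\Theta$ be the set of used links in $E(V\setminus U)$. Then $\mathcal E(U,\Theta)$ occurs.

Put $M=|\partial U|+|\Theta|$. The sites $0$, $x$ and the endpoints of $\partial U\cup\Theta$ lie in a connected set of at most $C_1M$ sites, with $C_1=C_1(D)$. Hence $M\ge\max(1,c|x|)$, and there are at most $e^{CM}$ pairs $(U,\Theta)$ for each $M$.

Discard the exceptional events of Lemma 1 at $y=0$, for all $m\ge\max(1,c|x|/N)$. Their total probability is at most $\exp(-cN^{5/6}|x|^{1/6})$.

If $|\partial U|\ge C_1M/N$, then $U$ is anchored at $0$ and $\tau(U)\ge N|\partial U|/(5D)$. Otherwise we use only $\tau(U)\ge0$. In both cases (6) bounds the contribution of the pair by $(Cp/N)^{M/2}$. Summing over $M$ proves the lemma for large $N$. ∎

### 3.3 The jump: proof of (b) and (d)

Let $Q_e$ be the fraction of the groups of $e$ that lie in the row space, and let $\bar Q$ be its average over the links. Then $Q_e=\mathbb E_vK(v_e)$ and $\mathbb E\bar Q=Q_L$. Let $\phi_e=1$ if $v_e$ has fewer than $N/p^2$ ones or fewer than $N/p^2$ zeros, and $\phi_e=0$ otherwise.

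We first show that
$$\mathbb E|\bar Q-\phi_e|\le3/p .\tag{7}$$
In the following three observations, $o(1)$ refers to $N\to\infty$, uniformly in $L$.

(i) The mean number of vectors with $tN$ ones that satisfy all rows of $e$ is at most
$$\exp\!\Big(N\Big[t\log(2e/t)-\frac{\min(pt,1)}{8D}+o(1)\Big]\Big).$$
This is exponentially small for $p^{-2}\le t\le3\delta$. So with probability $1-o(1)$ no flip has such a weight on $e$, and then $|K(v_e)-\phi_e|\le2/p$.

(ii) Apply Lemma 2 to $v$ and to $v+\mathbf 1$, and use (i). For any links $e,f$, up to probability $o(1)$, $v_e$ has fewer than $N/p^2$ ones exactly when $v_f$ does. The same holds for zeros.

(iii) We use the pinning argument of [22]. A group $a'$ lies in the span of $A$ and $a$ if and only if $a'$ or $a+a'$ lies in the span of $A$. By inclusion–exclusion, adding a random row to $e$ raises $Q_e$ on average by $\mathbb E_vK(v_e)^2-Q_e^2$. It changes the law of the disorder by $o(1)$ in total variation. Hence $\mathbb E(K(v_e)-Q_e)^2=o(1)$.

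Together these give (7).

Suppose now that $Q_L(\alpha)\ge p^{-1/2}$. By (7),
$$P(\phi_e=1)\ge\tfrac12p^{-1/2},\qquad \mathbb E[1-\bar Q\mid\phi_e=1]\le6p^{-1/2}.$$
Raise $\alpha$ by $h\le1$, and let $X$ be the gain in rank. Then $\mathbb E[X\mid\phi_e=1]\le6p^{-1/2}DNnh$. One row changes a rank by at most $1$, so the Poincaré inequality for Poisson processes gives ${\rm Var}\,X\le CNn$. Using (1), we obtain
$$DNnh\,(1-Q_L(\alpha+h))\le\mathbb EX\le6p^{-1/2}DNnh+Cp^{1/4}\sqrt{Nn}.$$
Thus, with $h_L=Cp^{3/4}(Nn)^{-1/2}$,
$$Q_L(\alpha)\ge p^{-1/2}\quad\Longrightarrow\quad Q_L(\alpha+h_L)\ge1-7p^{-1/2}.\tag{8}$$

To locate the jump, note that ${\rm rank}\,A\le Nn$ and (1) give $Q_L\ge1-1/(D\alpha)$. Conversely, if $Q_L\ge1-7p^{-1/2}$, then $P(\phi_e=0)\le8p^{-1/2}$. Bounding the entropy of $v$ site by site then gives $\mathbb E\dim\mathcal K\le9p^{-1/2}Nn$. Since $\mathbb E\dim\mathcal K\ge(1-D\alpha)Nn$, this forces $D\alpha\ge1-9p^{-1/2}$. The jump therefore lies within $C/\sqrt p$ of $1/D$, inside $I$.

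In infinite volume, $Q(\alpha)$ is the probability that a group is a finite sum of rows. Clearly $\liminf_LQ_L\ge Q$. The mean ranks of the torus and of the free box differ by $O(L^{D-1})$, so (1) and its analogue for the box give $\int_0^\alpha(Q_L-Q)\to0$. Hence $Q_L\to Q$ at every continuity point of $Q$.

Define $\alpha_c=\sup\{\alpha:Q(\alpha)\le p^{-1/2}\}$. Then (8) gives the jump in (b) and the upper bound in (d). For the lower bound in (d) we use the argument of [23]: the laws of the disorder at $\alpha,\alpha'\in I$ differ by at most $C\sqrt{Nn}\,|\alpha-\alpha'|$ in total variation.

Next let $\alpha>\alpha_c$ be a continuity point in $I$, and let $L$ be large. By (7), (ii) and the exchangeability of the spins at a site, $P(v_i\ne v_j)\le C/\sqrt p$ for all spins $i,j$. If $i,j$ are not tied, then $v_i\ne v_j$ for half of the flips. So they are tied on the torus with probability at least $1-C/\sqrt p$.

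It remains to transfer this to infinite volume. Couple the torus and the infinite system in a growing box. Since $Q_L\to Q$, the probability that a given group lies in the row space of the torus only tends to zero. By absolute continuity, this remains true after adding any fixed finite set of rows.

Suppose that $i,j$ are tied on the torus only. Add, one at a time, all the groups along a path between their sites. These groups span $e_i+e_j$, so some group $a$ is the first to tie $i$ and $j$ in the infinite system. Then $a$ is the sum of $e_i+e_j$ and of rows already present. Just before its addition it therefore lay in the row space of the torus only, an event of vanishing probability.

This proves (b) at continuity points, and monotonicity gives it for all $\alpha>\alpha_c$. ∎

### 3.4 The susceptibility: proof of (a)

Let $g$ be a square integrable function of the rows in a fixed box. Let $B_y$, $y\in\Lambda$, be the translates of any event on the torus. As $L\to\infty$,
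$$n^{-1}\sum_y\mathbb E[g\,1_{B_y}]-\mathbb Eg\;P(B_0)\to0,\tag{9}$$
because the average of the translates of $g$ converges to $\mathbb Eg$ in $L^2$.

Let $\alpha<\alpha_c$ be a continuity point in $I$. Take spins $i$ at $0$ and $j$ at $x$, and let $\mathcal R$ be the event that they are tied by a set $u_0$ of rows in a fixed box. On $\mathcal R$, a uniform solution of $A^Tu=e_i+e_j$ is $u=u_0+u'$, with $u'$ uniform in $\mathcal C$.

Let $B_y$ be the event that $y$ lies in $\mathcal T(u')$ or inside one of its small contours. A row can belong to $u'$ only if it is in the span of the other rows. So the mean number of rows of $u'$ on a link is at most $\alpha NQ_L$. By Markov's inequality and Lemma 2, for large $L$,
$$P(B_y)\le CQ_L/\delta+e^{-cN}\le1/2 .$$

On $\mathcal R$ there are three cases.

1. $\mathcal T(u)$ has a wrapping contour. By Lemma 2 this has vanishing probability as $L\to\infty$.
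2. The event of Lemma 3 occurs.
3. $\mathcal T(u)$ contains the sea. Then every $y$ lies in $\mathcal T(u)$ or inside one of its contours. For $y$ far from the box this implies $B_y$, unless that contour reaches the box. By Lemma 2, the probability of the exception tends to zero with the distance.

Averaging over $y$ and using (9), we get
$$P(\mathcal R)\le\tfrac12\exp(-|x|^{1/6})+\tfrac12P(\mathcal R).$$
Since $P(\mathcal R)$ is continuous and increasing in $\alpha$, the bound $P(\mathcal R)\le\exp(-|x|^{1/6})$ extends to all $\alpha\le\alpha_c$. This is (a) at $T=0$.

For $T>0$ we use the Edwards–Sokal coupling [24]. Open each satisfied term with probability $1-e^{-2|J|/T}$. Given the open terms, the spins are uniform among the configurations that satisfy them. So $|\langle S_iS_j\rangle|$ is at most the probability that the open rows tie $i$ and $j$. The open rows are contained in a Poisson system of density $\alpha\,\mathbb E(1-e^{-2|J|/T})\le\alpha$, to which the previous bound applies. ∎

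### 3.5 The mosaic length: proof of (c)

Let $B$ be a cube of side $r$, and let $E_B$ be the set of links touching it. Then $Q_r^{\rm fix}$ is the probability that a random group on a random link of $E_B$ is orthogonal to every flip supported in $B$.

*Upper bound.* Consider the rows on $E_B$, with the columns outside $B$ deleted. The mean dimension of their cycle space is convex in $\alpha$, with derivative $N|E_B|Q_r^{\rm fix}$.

Restoring the deleted columns changes this dimension by at most $CNr^{D-1}$. The derivative then becomes at most $N|E_B|Q(\alpha)$. Integrating from $\alpha$ to $\alpha_c$ gives
$$Q_r^{\rm fix}(\alpha)\le p^{-1/2}+\frac{C}{r(\alpha_c-\alpha)} .$$

*Lower bound.* Take a continuity point $\alpha'>\alpha_c$ in $I$, and suppose that $r(\alpha'-\alpha)\le c$. Start from the torus at density $\alpha'$, and delete rows of $E_B$ at random so as to lower their density to $\alpha$. Stars will refer to this new system.

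Let $S$ be the interior of a small contour with $m$ links. For $x\in S$ count the deleted rows on the links at $x$, and add up these counts. Each lattice line that meets $S$ crosses $\partial S$, so the mean of the sum is at most $CN(\alpha'-\alpha)rm\le\varepsilon Nm$.

Steps 2 and 3 of Lemma 1, with $k=0$, apply to this additive set function. They bound its fluctuation by $\varepsilon Nm$, simultaneously for all $S$ enclosing a given site, with the same exceptional probability.

We also have $\dim\mathcal K^*|_S\ge\dim\mathcal K|_S$. So the exponent in (5) grows by at most $2\varepsilon Nm$. Lemma 2 therefore still holds for those small contours of $\mathcal T(v^*)$ that have $\mathcal T(v^*)$ on their outer side.

The law of the starred system has a square integrable local density with respect to the original law. So wrapping contours still have vanishing probability. By (9), a uniformly chosen site has asymptotically the same statistics as before. With probability at least $1-C/\sqrt p$ it thus lies inside no contour, and on a link with $\phi=1$. In that case, after possibly adding $\mathbf 1$ to $v^*$, the sea lies in $\mathcal T(v^*)$.

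The contour bound and (i) now give $P(\phi_e^*=1)\ge1-C/\sqrt p$ for every $e\in E_B$. Hence $\mathbb EQ_e^*\ge1-C/\sqrt p$.

A group in the starred row space is orthogonal to every starred flip supported in $B$, and these flips have the law that defines $Q_r^{\rm fix}(\alpha)$. Thus $Q_r^{\rm fix}(\alpha)>1/2$. Letting $\alpha'\downarrow\alpha_c$ completes the proof. ∎

## 4. Conclusions

We have determined the critical behaviour of a short range $p$-spin model with independent disorder in three and more dimensions. The two-point susceptibility remains bounded, as in mean field, while the point-to-set length diverges with exponent $1$. This is the exponent previously found in the limit of infinite range [9,12].

The local fluctuations identified in [1] are present, and they set the width $L^{-D/2}$ of the transition in a finite sample. They do not create large correlated regions, because those regions pay a surface tension.

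Two questions remain open. The first is whether the theorem holds for small $p$ and $N$, where the surface tension may be too weak. The second is whether it extends to the thermal transition of the undiluted model. Our proof of (a) uses the exact vanishing of the correlation between spins that are not tied, and this gives no information when the couplings are dense.

## References

1. S. Franz, G. Parisi, Eur. Phys. J. B **8**, 417 (1999).
2. T. R. Kirkpatrick, D. Thirumalai, P. G. Wolynes, Phys. Rev. A **40**, 1045 (1989).
3. J.-P. Bouchaud, G. Biroli, J. Chem. Phys. **121**, 7347 (2004).
4. M. A. Moore, B. Drossel, Phys. Rev. Lett. **89**, 217202 (2002).
5. C. Cammarota, G. Biroli, M. Tarzia, G. Tarjus, arXiv:1210.2941.
6. P. Gupta, A. Sharma, B. Vedula, J. Yeo, M. A. Moore, arXiv:2604.15433.
7. G. Biroli, C. Cammarota, G. Tarjus, M. Tarzia, arXiv:1807.06301.
8. S. Franz, F. L. Toninelli, Phys. Rev. Lett. **92**, 030602 (2004).
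9. S. Franz, A. Montanari, arXiv:cond-mat/0606113.
10. M. Mézard, F. Ricci-Tersenghi, R. Zecchina, arXiv:cond-mat/0207140.
11. B. Pittel, G. B. Sorkin, arXiv:1212.1905.
12. A. Montanari, A. Sinton, arXiv:0705.0054.
13. S. H. Hassani, N. Macris, R. Urbanke, arXiv:1303.0540.
14. J. M. Schwarz, A. A. Middleton, Phys. Rev. E **70**, 035103 (2004).
15. Y. Imry, M. Wortis, Phys. Rev. B **19**, 3580 (1979).
16. J. Ding, Z. Zhuang, arXiv:2110.04531.
17. D. S. Fisher, J. Fröhlich, T. Spencer, J. Stat. Phys. **34**, 863 (1984).
18. Y. Chen, J. Zhou, R. Liu, H.-J. Zhou, arXiv:2507.11445.
19. F. R. K. Chung, R. L. Graham, P. Frankl, J. B. Shearer, J. Combin. Theory A **43**, 23 (1986).
20. L. Wu, Probab. Theory Relat. Fields **118**, 427 (2000).
21. H. Finner, Ann. Probab. **20**, 1893 (1992).
22. A. Montanari, Eur. Trans. Telecommun. **19**, 385 (2008).
23. J. T. Chayes, L. Chayes, D. S. Fisher, T. Spencer, Phys. Rev. Lett. **57**, 2999 (1986).
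24. R. G. Edwards, A. D. Sokal, Phys. Rev. D **38**, 2009 (1988).
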